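\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

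\title[A characterization of WKB asymptotics]{A necessary and sufficient condition for WKB asymptotics of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the WKB approximation is valid for one-dimensional Schr\"odinger operators. For every $m\ge0$, the approximation of order $m$ describes the eigensolutions, with convergence in measure with respect to the energy, if and only if $V^{(m)}\in H^{-1}$; otherwise it fails at almost every energy. The case $m=0$ is a converse to theorems of Christ--Kiselev and Luki\'c--Wang which holds for each individual potential, and the case $m=1$ characterizes the bounded potentials to which the Liouville--Green formula applies. Both directions follow from a two-sided estimate: outside a set of energies of arbitrarily small measure, the relative error of the WKB transmission coefficient is comparable to $\min(1,\|V^{(m)}\|_{H^{-1}}^2)$.
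\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

The WKB method predicts the behavior of solutions of $-u''+Vu=Eu$ at energies above the potential. Its basic form is the Liouville--Green approximation
\begin{equation}\label{LG}
u(x)\approx (E-V(x))^{-1/4}\,e^{i\int_0^x\sqrt{E-V(y)}\,dy}.
\end{equation}
For decaying $V$, linearizing the square root leads to the modified Jost asymptotics
\begin{equation}\label{Jost}
u(x)= e^{i\sqrt E x-\frac{i}{2\sqrt E}\int_0^xV(y)\,dy}+o(1),\qquad x\to+\infty,
\end{equation}
and when \eqref{LG} is not accurate enough, one adds higher order terms to the phase.

Many sufficient conditions for such formulas are known. The classical ones require integrability of $V$ or of expressions in its derivatives \cite{Olver}. After the work of Christ--Kiselev \cite{CK98} and Remling \cite{Remling} on power decaying potentials, Christ--Kiselev \cite{CKJFA} proved \eqref{Jost} for a.e.\ $E>0$ when $V\in L^p$ with $p<2$. They obtained WKB-type asymptotics also for decaying potentials with a derivative of some order in such an $L^p$ space \cite{CKCMP}. Luki\'c--Wang \cite{LW} extended \eqref{Jost} to distributions $V\in\ell^p(H^{-1})$, $p<2$. At $p=2$, sum rules give the absolutely continuous spectrum \cite{DK,MNV,Killip,Rybkin} and a description of the spectral measures \cite{KS}.

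Much less is known about necessity. Sparse and random potentials outside $L^2$ can have no absolutely continuous spectrum \cite{KLS}, so the exponent $2$ is critical. However, examples say nothing about a given potential, and the spectral type does not decide the question: for $V=(1+x)^{-1/2}$ the positive spectrum is purely absolutely continuous, but \eqref{Jost} fails at every energy. In this paper we find a condition which is both necessary and sufficient, for the approximation of every order.

Let us define these approximations. All potentials are real unless stated otherwise. For $m\ge1$ we assume
\[
[V]_m:=\max_{0\le j\le 2m-2}\|V^{(j)}\|_\infty<\infty .
\]
For $E>\operatorname{ess\,sup}V$, set $k=\sqrt{E-V(x)}$, $w_0=-ik$, and
\begin{equation}\label{recursion}
2w_0w_n=-w_{n-1}'-\sum_{j=1}^{n-1}w_jw_{n-j},\qquad n\ge1 .
\end{equation}
The WKB phase density of order $m$ is the real function $\varphi_m=i(w_0+w_2+\dots+w_{2m-2})$. For instance,
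\[
\varphi_1=k,\qquad \varphi_2=k+\frac{V''}{8k^3}+\frac{5(V')^2}{32k^5}.
\]
The norm $[V]_m$ involves only the derivatives which appear in $\varphi_m$. In particular, for $m=1$ the potential is an arbitrary bounded measurable function.

The order $m=0$ corresponds to \eqref{Jost}, and there we allow locally $H^{-1}$ potentials as in \cite{HM,LSW,LW}. Such a potential is given with a decomposition $V=\sigma'+\tau$, and we set
\[
\nu(x)=\|\sigma\|_{L^2(x,x+1)}+\|\tau\|_{L^1(x,x+1)},\quad [V]_0=\sup_x\nu(x),\quad k=\sqrt E,\quad \varphi_0=k-\frac{\tau}{2k}.
\]
It is called $H^{-1}$-decaying if $\nu(x)\to0$ as $x\to\infty$. Eigensolutions are defined through the quasiderivative $u^{[1]}=u'-\sigma u$ and the system
\begin{equation}\label{system}
\vec u\,'=\begin{pmatrix}-\sigma&\tau-\sigma^2-E\\1&\sigma\end{pmatrix}\vec u,\qquad \vec u=\begin{pmatrix}u^{[1]}\\u\end{pmatrix}.
\end{equation}
For $m\ge1$ we use the same notation with $\sigma=0$, $\tau=V$.

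\begin{definition}
For a potential on $\bbR_+$ and an eigensolution $u$ at energy $E$, let $\Phi(x)=\int_0^x\varphi_m$ and
\[
\cE(u,x)=\int_x^{x+1}\Big(\big|u-k^{-1/2}e^{i\Phi}\big|^2+\big|u^{[1]}-ik^{1/2}e^{i\Phi}\big|^2\Big)\,dy .
\]
We say that $u$ has WKB behavior of order $m$ along a sequence $x_n\to\infty$ if $\cE(u,x_n)\to0$.
\end{definition}

This is weaker than pointwise asymptotics for $u$ and $u^{[1]}$ as $x\to\infty$. We write $H^{-1}(\bbR_+)=\{f_1'+f_2\mid f_1,f_2\in L^2(\bbR_+)\}$; this is the space $\ell^2(H^{-1})$ of \cite{LW}. Our first main result is the following.

\begin{theorem}\label{thmIff}
Let $V$ be a potential on $\bbR_+$. Assume either that $m=0$, $V$ is $H^{-1}$-decaying and $\Lambda=0$, or that $m\ge1$, $[V]_m<\infty$ and $\Lambda=\operatorname{ess\,sup}V$. The following are equivalent:
\begin{itemize}
\item[(a)] $V^{(m)}\in H^{-1}(\bbR_+)$.
\item[(b)] There are eigensolutions $u_E$, measurable in $E$, such that $\cE(u_E,x)\to0$ as $x\to\infty$, in measure on every compact subset of $(\Lambda,\infty)$.
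\item[(c)] Every sequence $x_n\to\infty$ has a subsequence along which, for a.e.\ $E>\Lambda$, some eigensolution has WKB behavior of order $m$.
\item[(d)] There are a sequence $x_n\to\infty$ and a set $S\subset(\Lambda,\infty)$ of positive outer measure such that, for every $E\in S$, some eigensolution has WKB behavior of order $m$ along $x_n$.
\end{itemize}
\end{theorem}

For $m=1$, condition (a) says that $V=V_1+V_2$ with $V_1\in L^2$ and $V_2'\in L^2$. For $m=0$ we obtain a converse to the theorems of \cite{CKJFA,LW}:

\begin{corollary}
If $V$ is $H^{-1}$-decaying and $V\notin\ell^2(H^{-1})$, then the set of $E>0$ at which some eigensolution has WKB asymptotic behavior in the sense of \cite{LW} has Lebesgue measure zero.
\end{corollary}

We do not claim that (a) implies convergence for a.e.\ $E$ as $x\to\infty$ through all real values. One should not expect this, since Denisov \cite{Denisov} has disproved the corresponding statement for Dirac operators with $L^2$ potentials.

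Theorem~\ref{thmIff} comes from a two-sided estimate for the error of the method. For a compactly supported potential on $\bbR$ (with $\sigma,\tau$ compactly supported if $m=0$), let $t(E)$ be the transmission coefficient. Its WKB prediction is
\[
t_m(E)=\exp\Big(i\int_\bbR(\varphi_m-\sqrt E)\,dx\Big).
\]
With the unitary Fourier transform, denote
\[
D(V)=\|V^{(m)}\|^2_{H^{-1}(\bbR)}=\int_\bbR\frac{\xi^{2m}}{1+\xi^2}|\hat V(\xi)|^2\,d\xi .
\]

\begin{theorem}\label{thmTwoSided}
Fix $m\ge0$, $M>0$, $\Lambda\ge0$, a compact interval $I\subset(\Lambda,\infty)$, and $\epsilon>0$. There is $C<\infty$ with the following property. If $V$ is compactly supported, $[V]_m\le M$, and $V\le\Lambda$ in the case $m\ge1$, then for all $E\in I$ outside a set of measure at most $\epsilon$,
\begin{equation}\label{twoSided}
C^{-1}\min(1,D(V))\le\Big|\frac{t(E)}{t_m(E)}-1\Big|\le C\min(1,D(V)).
\end{equation}
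For the same energies, with the branch of the logarithm fixed in Section~\ref{secComplex},
\begin{equation}\label{twoSidedLog}
C^{-1}D(V)\le\Big|\log\frac{t(E)}{t_m(E)}\Big|\le C\,D(V).
\end{equation}
\end{theorem}

The constant does not depend on the length of the support, and $V$ need not be small. By rescaling, the theorem therefore also gives the exact regularity needed in the semiclassical limit.

\begin{corollary}\label{corSemiclassical}
Let $V\le\Lambda$ be bounded and compactly supported, and let $I,\epsilon$ be as above. Let $t^h(E)$ be the transmission coefficient for $-h^2u''+Vu=Eu$, and let $\omega(h)=\sup_{|y|\le h}\|V(\cdot+y)-V\|_2$. There is $C<\infty$ such that for every $h\in(0,1]$, and all $E\in I$ outside a set of measure at most $\epsilon$,
\[
C^{-1}\min\Big(1,\frac{\omega(h)^2}{h}\Big)\le\Big|t^h(E)\,e^{-\frac ih\int(\sqrt{E-V}-\sqrt E)\,dx}-1\Big|\le C\min\Big(1,\frac{\omega(h)^2}{h}\Big).
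\]
In particular, on any subset of $I$ of positive measure, this error tends to zero in measure as $h\to0$ if and only if $\omega(h)=o(h^{1/2})$.
\end{corollary}

The closest earlier converse results concern other models. For orthogonal polynomials on the unit circle, it is classical that asymptotics on a set of positive measure force the Szeg\H o condition; see \cite{Geronimus}. Damanik--Simon \cite{DS} characterized the Jacobi matrices with Jost asymptotics away from the spectrum. Bessonov \cite{Bessonov} and Bessonov--Denisov \cite{BD} related the existence of wave operators to the Szeg\H o condition for Dirac operators and strings. The classical argument rests on the fact that the analog of $t$ is a bounded analytic function. Here, bound states and the WKB factor can make $t/t_m$ exponentially large at complex energies, and real energies see its phase only modulo $2\pi$.

Our proof studies the analytic function $\Delta=-\log(t/t_m)$. We show that $|\Delta|\le CD(V)|\Im z|^{-N}$ off the real axis, and that $|\Delta|\ge cD(V)$ at one negative energy. The second estimate is related to the use of perturbation determinants as Sobolev norms by Killip--Vi\c san--Zhang \cite{KVZ} and Koch--Tataru \cite{KT}. The upper bounds in Theorem~\ref{thmTwoSided} then follow from $|t|\le1$ and a contour integral; this idea is due to Deift--Killip \cite{DK} and, in a form local in energy, to Killip \cite{Killip}. The main step in the lower bound is to exclude that $\Delta$ is large but close to $2\pi i\mathbb Z$ on a substantial set. We show that $\Delta'/D(V)$ would then be small at height about $1/D(V)$, and we propagate this smallness through a Luzin--Privalov sawtooth domain.

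The following example shows that the restriction $c>1/2$ in the oscillatory example of \cite{LW} cannot be relaxed for WKB behavior, and that the orders have different ranges of validity.

\begin{example}\label{example}
Let $V$ be smooth on $[0,\infty)$, with $V(x)=x^a\sin(x^b)$ for $x\ge1$.
\begin{itemize}
\item[(a)] If $b\ge1$ and $c=b-a-1>0$, the conditions of Theorem~\ref{thmIff} hold for $m=0$ if and only if $c>1/2$.
\item[(b)] If $0<b\le1$ and $a\le0$, they hold for $m\ge1$ if and only if $m(1-b)-a>1/2$.
\end{itemize}
\end{example}

\section{Observations about the WKB series and the potential}

In Sections 2--4, potentials are compactly supported and $[V]_m\le M$. Constants may depend on $m$ and $M$, but not otherwise on $V$. We write $D=D(V)$, and integrals without limits are over $\bbR$.

For a complex energy $z$, let $p=\sqrt{V-z}$ and $p_0=\sqrt{-z}$, with positive real parts; we only use values of $z$ for which this choice is possible. Define $w_n$ by \eqref{recursion} with $w_0=p$. At $z=E+i0$ this agrees with the introduction. Set
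\[
\Psi[V](z)=\int(w_0+w_2+\dots+w_{2m-2}-p_0)\,dx\quad(m\ge1),\qquad \Psi[V](z)=\frac{\langle V,1\rangle}{2p_0}\quad(m=0).
\]
Then $t_m(E)=e^{-\Psi[V](E+i0)}$.

A \emph{monomial} is a real multiple of $p^{\,l}V^{(\alpha_1)}\cdots V^{(\alpha_s)}$ with $l\in\mathbb Z$ and $\alpha_i\ge1$. Its \emph{weight} is $\sum\alpha_i$ and its \emph{order} is $\max\alpha_i$. Since $p'=V'/(2p)$, differentiation raises the weight by one. By induction, $w_n$ is a sum of monomials of weight $n$ with $l\equiv n+1\pmod 2$. This is why $\varphi_m$ is real.

The formal series $\bw=\sum w_n$ solves $\bw'+\bw^2=p^2$, weight by weight. Let $\bw_{\rm ev},\bw_{\rm odd}$ be its parts of even and odd weight. The odd part of the equation is $\bw_{\rm ev}'+2\bw_{\rm ev}\bw_{\rm odd}=0$. Hence $\bw_{\rm odd}=-\frac12(\log p+\log(\bw_{\rm ev}/p))'$, so $w_n$ is a total derivative for odd $n$. It also follows that $\bg=1/(2\bw_{\rm ev})=\sum g_n$, which has only even weights, obeys
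\begin{equation}\label{formalg}
2\bw\bg-\bg'=1 .
\end{equation}
For $1\le n\le m$ we define the truncations and their residuals
\begin{gather*}
q_n=w_0+\dots+w_{n-1},\qquad r_n=q_n'+q_n^2-p^2,\qquad q=q_m,\qquad r=r_m,\\
g=g_0+\dots+g_{m-1},\qquad r^*=2qg-g'-1 .
\end{gather*}
The monomials in $r_n$ have weight at least $n$ and order at most $n$. Those in $r^*$ have weight at least $m$ and order at most $m$.

\begin{lemma}\label{lemAlgebra}
Let $m\ge1$, and evaluate all monomials at a potential $U\in C_c^\infty(\bbR)$.
\begin{itemize}
\item[(a)] $\int(q-gr-p_0)\,dx=\Psi[U]+\int\Pi\,dx$, where $\Pi$ is a fixed finite sum of monomials of weight at least $2m$ and order at most $m$.
\item[(b)] If $W$ is compactly supported and $[W]_m<\infty$, then
\[
\frac d{ds}\Psi[U+sW]\Big|_{s=0}=\int\Big(g+\sum_{n=m}^{2m-2}g_n\Big)W\,dx .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The series $\bd=\bw-q$ has weights at least $m$ and obeys $\bd'=-r-2q\bd-\bd^2$. Thus $(g\bd)'=-(1+r^*)\bd-gr-g\bd^2$, that is,
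\[
q-gr=\bw+(g\bd)'+r^*\bd+g\bd^2 .
\]
The last two terms have weights at least $2m$. So the part of $q-gr$ of weight less than $2m$ differs from $w_0+w_2+\dots+w_{2m-2}$ by a total derivative. This derivative integrates to zero, because $U$ vanishes near $\pm\infty$. Let $\Pi$ be the rest of $q-gr$.

(b) Denote the derivative in $s$ by a dot, and give $W^{(j)}$ weight $j$. Then $\dot\bw'+2\bw\dot\bw=W$, and \eqref{formalg} gives $\dot\bw=\bg W-(\bg\dot\bw)'$. Now integrate the parts of weights $0,2,\dots,2m-2$.
\end{proof}

Next, we split the potential into a smooth part and a square integrable part.

\begin{lemma}\label{lemDecomposition}
There is a decomposition $V=U+W+\sigma'$ with compactly supported $U,W,\sigma$ such that
\[
\|W\|_\infty+\sup_x\|\sigma\|_{L^2(x,x+1)}\le C,\qquad \|W\|_2^2+\|\sigma\|_2^2\le CD .
\]
If $m=0$, then $U=0$. If $m\ge1$, then $\sigma=0$, $\|U^{(j)}\|_\infty\le C_j[V]_m$ for all $j$, and $\|W\|^2_{H^{m-1}}\le CD$; moreover, every fixed product $A=U^{(\alpha_1)}\cdots U^{(\alpha_s)}$ with $\alpha_i\ge1$ obeys
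\begin{align}
\|A\|_{2m/n}&\le CD^{n/(2m)}&&\text{if $1\le n\le m$ and $\textstyle\sum\alpha_i\ge n$},\label{GN1}\\
\|A\|_1&\le CD&&\text{if $\textstyle\sum\alpha_i\ge 2m$ and $\max\alpha_i\le m$}.\label{GN2}
\end{align}
For $m\ge1$ this holds also for complex $V$.
\end{lemma}

\begin{proof}
Fix a real $\phi\in C_c^\infty(\bbR)$ with $\int\phi=1$ and $\int x^j\phi=0$ for $1\le j<m$.

If $m=0$, let $\psi$ be the compactly supported function with $\psi'=\delta_0-\phi$, and set $W=V*\phi$, $\sigma=V*\psi$. The $L^2$ bounds hold since $|\hat\phi|+|\hat\psi|\le C(1+\xi^2)^{-1/2}$. If $V=\sigma_0'+\tau_0$ is the original decomposition, then $W=\sigma_0*\phi'+\tau_0*\phi$ and $\sigma=\sigma_0-\sigma_0*\phi+\tau_0*\psi$, which gives the local bounds.

If $m\ge1$, let $U=V*\phi$ and $W=V-U$. Then $|\hat W|\le C\min(1,|\xi|^m)|\hat V|$, so $\|W\|_{H^{m-1}}^2\le CD$. Also, $\|U^{(j)}\|_2^2\le C_jD$ for $j\ge m$. For $1\le j\le m$, the Gagliardo--Nirenberg inequality \cite{Nirenberg} states that
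\[
\|U^{(j)}\|_{2m/j}\le C\|U\|_\infty^{1-j/m}\|U^{(m)}\|_2^{j/m}.
\]
Therefore $\rho=\sum_i|U^{(\alpha_i)}|^{1/\min(\alpha_i,m)}$ obeys $\|\rho\|_\infty\le C$ and $\int\rho^{2m}\le CD$. Both estimates now follow from $|A|\le\rho^{\sum\min(\alpha_i,m)}$.
\end{proof}

In Sections 3 and 4 we use this decomposition, so that $\tau=U+W$ in \eqref{system}.

\section{Eigensolutions at complex energies}\label{secComplex}

The operator $-d^2/dx^2+V$ on $\bbR$ is bounded below by $-E_0$, where $E_0\ge M$ depends only on $M$ (see \cite{HM} for $m=0$). Let $\Omega=\bbC\setminus[-E_0,\infty)$. For $z\in\Omega$, let $u$ be the eigensolution with
\[
u=e^{p_0x}\ \text{ near }-\infty,\qquad u=a(z)e^{p_0x}+b(z)e^{-p_0x}\ \text{ near }+\infty .
\]
Neither $a(z)$ nor $u(x)$ can vanish, since otherwise $z$ would be an eigenvalue on $\bbR$ or a Dirichlet eigenvalue on $(-\infty,x)$. So we can define
\[
\log a(z)=\int\Big(\frac{u'}u-p_0\Big)dx,\qquad \Delta[V](z)=\log a(z)-\Psi[V](z).
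\]
The function $\Delta$ is analytic in $\Omega$ and real on $(-\infty,-E_0)$. The function $a$ is analytic in $p_0\ne0$, and $a(E+i0)=1/t(E)$ has modulus at least $1$ for $E>0$. Hence, in the setting of Theorem~\ref{thmTwoSided}, $\Delta$ extends continuously from $\bbC_+$ to $(\Lambda,\infty)$, and there
\begin{equation}\label{boundary}
e^{-\Delta(E)}=\frac{t(E)}{t_m(E)},\qquad \Re\Delta(E)\ge0 .
\end{equation}
The logarithm in \eqref{twoSidedLog} is $-\Delta(E)$.

\begin{lemma}\label{lemApriori}
If $|z|\le R$ and $\eta=|\Im z|>0$, then
\[
|u(y)|+|u^{[1]}(y)|\le C_R\,\eta^{-1}|u(x)|\qquad\text{for all }y\le x .
\]
\end{lemma}

\begin{proof}
We begin with a local estimate of the kind proved in \cite{LSW}. Let $Q=[y-\ell,y]$, where $\ell=\ell(M)\le1$ is so small that $\int_Q|\sigma|\le1/2$. Let $A=\sup_Q|u|$ and $B=\sup_Q|u^{[1]}|$. By \eqref{system}, $|\int_Qu^{[1]}|\le3A$, and the oscillation of $u^{[1]}$ on $Q$ is at most $B/2+CA$. Thus $B\le CA$ and $\|u'\|_{L^2(Q)}\le CA$. Since $A^2\le\ell^{-1}\|u\|_{L^2(Q)}^2+2\|u\|_{L^2(Q)}\|u'\|_{L^2(Q)}$, we get $A+B\le C\|u\|_{L^2(Q)}$. With $L(x)=\|u\|_{L^2(-\infty,x)}$, this gives
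\[
|u(y)|+|u^{[1]}(y)|\le CL(x),\qquad y\le x .
\]
By \eqref{system}, $(\Im u^{[1]}\bar u)'=-(\Im z)|u|^2$. Hence $\eta L(x)^2\le|u(x)||u^{[1]}(x)|\le C|u(x)|L(x)$, and $L(x)\le C\eta^{-1}|u(x)|$.
\end{proof}

\section{The WKB error away from the spectrum}

\begin{lemma}\label{lemUpper}
There is an integer $N=N(m)\ge1$ such that $|\Delta[V](z)|\le C_R\,D\,|\Im z|^{-N}$ for all non-real $z$ with $|z|\le R$.
\end{lemma}

\begin{proof}
Let $\eta=|\Im z|$. In this proof, $\lesssim$ denotes an inequality up to a factor $C_R\eta^{-N}$, with $N$ depending only on $m$. The functions $p,w_n,q_n,r_n,g,r^*$ are evaluated at the smooth part $U$. If $m=0$, we run Steps 1 and 2 with the functions and exponents of order $1$; since $U=0$, these functions are $q=p_0$, $g=1/(2p_0)$, and $r=r^*=0$.

Let $w=u^{[1]}/u$, so that $u'/u=w+\sigma$. By Lemma~\ref{lemApriori} and an elementary estimate for square roots,
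\begin{equation}\label{inputs}
|w|\lesssim1,\qquad |u(y)|\lesssim|u(x)|\ \ (y\le x),\qquad \Re\sqrt{U+sW-z}\ge c\eta\ \ (0\le s\le1).
\end{equation}
In particular, every fixed monomial is $\lesssim1$ in absolute value.

\emph{Step 1.} Let $\delta_n=w-q_n$. We claim that
\begin{equation}\label{induction}
\|\delta_n\|_{2m/n}\lesssim D^{n/(2m)},\qquad 1\le n\le m .
\end{equation}
By \eqref{system}, $w'=p^2+W-(w+\sigma)^2$. Subtracting $q_n'=r_n+p^2-q_n^2$ gives
\begin{equation}\label{deltaEq}
\delta_n'=W-r_n-(w+\sigma+q_n)(\delta_n+\sigma).
\end{equation}
Equivalently, $\delta_n'+(u'/u+p)\delta_n=f_n$, where
\[
f_n=W-(w+\sigma+q_n)\sigma-r_n-(q_n-p)\delta_n .
\]
Since $\delta_n$ vanishes near $-\infty$, \eqref{inputs} implies
\[
|\delta_n(x)|=\Big|\int_{-\infty}^x\frac{u(y)}{u(x)}e^{-\int_y^xp}f_n(y)\,dy\Big|\lesssim\int_{-\infty}^xe^{-c\eta(x-y)}|f_n(y)|\,dy .
\]
We estimate this convolution in $L^{2m/n}$, term by term.

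The first two terms of $f_n$ are $\lesssim h=|W|+|\sigma|+\sigma^2$. The numbers $h_j=\int_j^{j+1}h$ obey $\sup h_j\le C$ and $\sum h_j^2\le CD$. Hence $\sum h_j^{2m/n}\le CD$, and the discrete Young inequality gives the required bound. The term $r_n$ is controlled by \eqref{GN1}.

The last term vanishes for $n=1$. For $n\ge2$ we have $\delta_n=\delta_{n-1}-w_{n-1}$, so the induction hypothesis and \eqref{GN1} give $\|\delta_n\|_{2m/(n-1)}\lesssim D^{(n-1)/(2m)}$. Since $\|q_n-p\|_{2m}\lesssim D^{1/(2m)}$, H\"older's inequality completes the proof of \eqref{induction}.

\emph{Step 2.} Let $\delta=\delta_m$ and $v=\delta+\sigma=u'/u-q$. By Step 1, $\|v\|_2^2\lesssim D$. Equation \eqref{deltaEq} reads $\delta'=W-r-2qv-v^2$. We have $g'\sigma=0$, because either $\sigma=0$ or $g$ is constant. Therefore
\[
v=gW-gr-r^*v-gv^2-(g\delta)' .
\]
Since $\delta\to0$ at $\pm\infty$, integration gives
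\begin{equation}\label{identity}
\log a=\int(q-gr-p_0)\,dx+\int gW\,dx-\int(r^*v+gv^2)\,dx .
\end{equation}
By \eqref{GN1}, $\|r^*\|_2^2\lesssim D$, so the last integral is $\lesssim D$ in absolute value. This proves the lemma for $m=0$.

\emph{Step 3.} Let $m\ge1$ and $\psi(s)=\Psi[U+sW]$. By \eqref{identity}, Lemma~\ref{lemAlgebra}, \eqref{GN1} and \eqref{GN2},
\[
|\log a-\psi(0)-\psi'(0)|\lesssim D .
\]
Since $\Psi[V]=\psi(1)$, it remains to show $|\psi''(s)|\lesssim D$ on $[0,1]$. This derivative is a finite sum of integrals $\int A\,W^{(i)}W^{(j)}dx$ with $i\ge j\ge0$, where $A$ is a monomial in $U+sW$ of weight at most $2m-2-i-j$. The derivatives of $A$ up to order $i+j$ are therefore $\lesssim1$. If $i>m-1$, we integrate by parts $i-m+1$ times; this leaves at most $m-1$ derivatives on each factor $W$, because $i+j\le2m-2$. So each integral is $\lesssim\|W\|_{H^{m-1}}^2\le CD$.
\end{proof}

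At a large negative energy, the error is no smaller than this upper bound.

\begin{lemma}\label{lemLower}
There are $c>0$ and $\kappa>\sqrt{E_0}$, depending only on $m$ and $M$, such that $|\Delta[V](-\kappa^2)|\ge cD$.
\end{lemma}

\begin{proof}
\emph{The case $m=0$.} Take $\kappa^2=E_0+1$. The derivation of \eqref{identity} is valid at $z=-\kappa^2$, and gives $\Delta=-\frac1{2\kappa}\int v^2$, where $v=u'/u-\kappa$ is real. In the sense of distributions,
\begin{equation}\label{Miura}
V=v'+2\kappa v+v^2 .
\end{equation}
Testing against $\chi^2$, for a translate $\chi$ of a fixed bump function, gives $\|\chi v\|_2^2\le C+C\|\chi v\|_2$. Thus $\int_j^{j+1}v^2\le C$ for all $j$, and
\[
\|v^2\|_{H^{-1}}^2\le C\sum_j\Big(\int_j^{j+1}v^2\Big)^2\le C\|v\|_2^2 .
\]
By \eqref{Miura}, $D\le C\|v\|_2^2$, as required.

\emph{The case $m\ge1$.} First let $z=-1$, and let $V$ be complex with $[V]_m\le\epsilon_0$, where $\epsilon_0=\epsilon_0(m)$ is so small that $|V|,|U|\le1/2$. The function $y=u'/u-1$ vanishes near $-\infty$ and solves $y'=-2y-y^2+V$. If $|y|=1/2$, then $\frac12(|y|^2)'\le-\frac12+\frac18+\frac14<0$. So $|y|\le1/2$ everywhere, $|u|$ is increasing, and $y$ decays exponentially to the right of the support. Hence $\Delta[V](-1)$ is defined and \eqref{inputs} holds with $\eta=1$. The proof of Lemma~\ref{lemUpper} used reality of $V$ only through these facts, so
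\begin{equation}\label{complexBound}
|\Delta[V](-1)|\le CD(V).
\end{equation}

Now let $V\ne0$ be real with $[V]_m\le\epsilon_0/2$. By \eqref{complexBound}, the function $\lambda^{-2}\Delta[\lambda V](-1)$ is analytic and bounded by $CD(V)$ for $|\lambda|<\epsilon_0/[V]_m$. Let $Q(V)$ be its value at $\lambda=0$. By the Schwarz lemma,
\begin{equation}\label{Schwarz}
|Q(V)|\le CD(V),\qquad |\Delta[V](-1)-Q(V)|\le C[V]_mD(V).
\end{equation}

We compute $Q$. For the potential $\lambda V$, we have $\log a=\int y=\frac\lambda2\int V-\frac12\int y^2$ and $y=\lambda(\partial+2)^{-1}V+O(\lambda^2)$. The coefficient of $\lambda^2$ in $\Psi[\lambda V](-1)$ is a fixed linear combination of integrals $\int V^{(i)}V^{(j)}$ with $i+j\le2m-2$. Therefore
\[
Q(V)=\int\frac{\Pi(\xi^2)}{4+\xi^2}|\hat V(\xi)|^2d\xi
\]
for a fixed polynomial $\Pi$ with $\deg\Pi\le m$ and $\Pi(-4)=-1/2$. Suppose that the lowest term of $\Pi$ has degree $j$. As $h\to0$, $Q(V(h\,\cdot))$ is of exact order $h^{2j-1}$, while $D(V(h\,\cdot))=O(h^{2m-1})$. By \eqref{Schwarz}, $j\ge m$. Thus $\Pi(s)=-\frac12(-s/4)^m$, and $|Q(V)|\ge cD(V)$. Using \eqref{Schwarz} again, we get $|\Delta[V](-1)|\ge cD(V)$ whenever $[V]_m\le\epsilon_1$, for some $\epsilon_1=\epsilon_1(m)>0$.

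For general $V$, fix $\kappa\ge1$ with $\kappa^2>\max(E_0,M/\epsilon_1)$, and let $V_\kappa(x)=\kappa^{-2}V(x/\kappa)$. Then $[V_\kappa]_m\le\epsilon_1$ and $D(V_\kappa)\ge c_\kappa D(V)$. The equation and the recursion \eqref{recursion} are covariant under this scaling, so $\Delta[V](-\kappa^2)=\Delta[V_\kappa](-1)$.
\end{proof}

\section{From complex to real energies}

Fix $m,M,\Lambda,I$ as in Theorem~\ref{thmTwoSided}. Let $\cF$ be the family of functions $F=\Delta[V]/D(V)$, where $V\ne0$ obeys the assumptions of that theorem. We will only use the following properties, in which the constants are uniform over $\cF$:
\begin{itemize}
\item[(F1)] $F$ is analytic in $\Omega$, extends continuously from $\bbC_+$ to $(\Lambda,\infty)$, and $\Re F\ge0$ on $(\Lambda,\infty)$;
\item[(F2)] $|F(z)|\le C_R|\Im z|^{-N}$ for $|z|\le R$;
\item[(F3)] $F(-\kappa^2)$ is real and $|F(-\kappa^2)|\ge c$.
\end{itemize}
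On the circle with diameter $[\alpha,\beta]\subset\bbR$,
\begin{equation}\label{circle}
|(z-\alpha)(\beta-z)|=(\beta-\alpha)|\Im z| .
\end{equation}
Multiplying by $((z-\alpha)(\beta-z))^N$ and using the maximum principle, we see that a family of analytic functions on an open set which obeys (F2) is locally bounded on that set, including at its real points. Thus $\cF$ is a normal family in $\Omega$. By (F3),
\begin{equation}\label{noLimit}
\text{no sequence in $\cF$ converges to a purely imaginary constant.}
\end{equation}

Fix compact intervals $J_0,J_1\subset(\Lambda,\infty)$ with $I\subset\intt J_0$ and $J_0\subset\intt J_1$. Let $\cR=\{x+iy\mid x\in J_0,\ 0\le y\le4|J_0|\}$.

\begin{lemma}\label{lemRepresentation}
Every $F\in\cF$ obeys $\int_{J_1}\Re F\le C$. Moreover, $F=P+B$, where
\[
P(z)=\frac1{\pi i}\int_{J_1}\frac{\Re F(s)}{s-z}\,ds,
\]
and on $\cR$ we have $|B|+|B'|\le C$ and $|\Re B(z)|\le C\Im z$. In particular, $\Re P\ge0$ and $\Re F(z)\ge-C\Im z$ on $\cR$.
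\end{lemma}

\begin{proof}
Choose $[\alpha,\beta]\subset(\Lambda,\infty)$ with $J_1\subset(\alpha,\beta)$, and apply Cauchy's theorem to $((z-\alpha)(\beta-z))^NF(z)$ on the upper half-disk over $[\alpha,\beta]$. The integral over the arc is bounded by (F2) and \eqref{circle}. Taking real parts and using (F1) gives the first claim.

Since $\Re P$ is the Poisson integral of $\chi_{J_1}\Re F$, the real part of $B=F-P$ vanishes on $\intt J_1$. By reflection, $B$ extends from $\bbC_+$ to $\bbC_+\cup\intt J_1\cup\bbC_-$, where it obeys (F2). So $B$ and $B'$ are uniformly bounded on $\cR$, and the bound for $\Re B$ follows.
\end{proof}

We need a uniform version of the two constants theorem. For a compact interval $J$ with midpoint $x_J$, let $\bbD(J)$ be the disk with center $x_J+3i|J|$ and radius $|J|/4$.

\begin{lemma}\label{lemTwoConstants}
For every $\epsilon>0$ there is $\theta>0$ with the following property. Let $\psi:J\to[0,2|J|]$ be $1$-Lipschitz, and let $\cO=\{x+iy\mid x\in\intt J,\ \psi(x)<y<4|J|\}$. Let $f$ be analytic in $\cO$ and continuous on $\overline\cO$, with $|f|\le A$. If $|f(x+i\psi(x))|\le\gamma\le A$ for all $x$ in a compact subset of $J$ of measure at least $\epsilon|J|$, then $|f|\le A(\gamma/A)^\theta$ on $\bbD(J)$.
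\end{lemma}

\begin{proof}
By Lavrentiev's theorem (see \cite{JK} or \cite[Chapter VII]{GM}), in a Jordan domain with chord-arc boundary $\Gamma$, the harmonic measure at $z$ of a set $K\subset\Gamma$ is at least $c(|K|/|\Gamma|)^{C}$. Here $|\cdot|$ is arc length, and $c,C$ depend only on the chord-arc constant and on a lower bound for $\dist(z,\Gamma)/|\Gamma|$. For $\Gamma=\partial\cO$ and $z\in\bbD(J)$, both are controlled by absolute constants. It remains to use subharmonicity of $\log|f|$.
\end{proof}

The next lemma is the central step. In it, $D$ is an arbitrary positive number.

\begin{lemma}\label{lemRigidity}
For every $\epsilon>0$ there is $c>0$ such that for all $F\in\cF$ and all $D>0$,
\[
\big|\{E\in I\mid |e^{-DF(E)}-1|\le c\min(1,D)\}\big|\le\epsilon .
\]
\end{lemma}

\begin{proof}
Otherwise, there are $F_n\in\cF$, $D_n>0$ and compact sets $S_n\subset I$ such that
\[
|S_n|>\epsilon,\qquad |e^{-D_nF_n}-1|\le n^{-1}\min(1,D_n)\quad\text{on }S_n .
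\]
Passing to a subsequence, we assume that $F_n\to F_\infty$ locally uniformly in $\Omega$ and $D_n\to D_\infty\in[0,\infty]$. We will show that $F_\infty$ is a purely imaginary constant, contrary to \eqref{noLimit}. Write $F_n=P_n+B_n$ as in Lemma~\ref{lemRepresentation}.

\emph{The case $D_\infty<\infty$.} On $\cR$ we have $\Re F_n\ge-C$, so $|e^{-D_nF_n}-1|\le CD_n|F_n|$. Also $|1+P_n|\ge\max(1,|P_n|)$. Therefore the functions
\[
f_n=\frac{e^{-D_nF_n}-1}{D_n(1+P_n)}
\]
are uniformly bounded on $\cR$, and $|f_n|\le1/n$ on $S_n$. By Lemma~\ref{lemTwoConstants} with $\psi=0$, $f_n\to0$ on $\bbD(J_0)$. On this disk the $P_n$ are uniformly bounded. So there we have $F_\infty=0$ if $D_\infty=0$, and $e^{-D_\infty F_\infty}=1$ if $D_\infty>0$. In both cases $F_\infty$ is a purely imaginary constant.

\emph{The case $D_\infty=\infty$.} Let $n$ be large. Divide $I$ into closed intervals $Q$ of equal length $\ell_n\in[1/(2D_n),1/D_n]$. Call $Q$ good if $|S_n\cap Q|\ge\epsilon|Q|/(2|I|)$, and let $K_n$ be the union of the good intervals. Then $|K_n|\ge\epsilon/2$. Set $\eta_n=12\ell_n$.

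Let $Q$ be good, and let $4Q$ be the concentric interval of length $4\ell_n$. Since $\Re F_n\ge-C\Im z$, we have $|e^{-D_nF_n}|\le C$ on the rectangle over $4Q$ of height $16\ell_n$. By Lemma~\ref{lemTwoConstants} with $J=4Q$ and $\psi=0$, we get $e^{-D_nF_n}=1+o(1)$ on $\bbD(4Q)$, uniformly over good $Q$. This disk contains the $\ell_n/2$-neighborhood of $Q+i\eta_n$. By the Cauchy estimate, $\ell_nD_n|F_n'|=o(1)$ on $Q+i\eta_n$. Thus
\begin{equation}\label{smallDerivative}
\sup_{K_n+i\eta_n}|F_n'|\to0,\qquad \sup_{K_n+i\eta_n}|\Re F_n|\le\frac1{D_n}\le\eta_n .
\end{equation}
By the second estimate and Lemma~\ref{lemRepresentation}, for $E\in K_n$,
\begin{equation}\label{Julia}
\int_{J_1}\frac{\Re F_n(s)}{(s-E)^2+\eta_n^2}\,ds=\frac\pi{\eta_n}\Re P_n(E+i\eta_n)\le C .
\end{equation}

Let $\cO_n$ be the domain of Lemma~\ref{lemTwoConstants} with $J=J_0$ and $\psi(x)=\eta_n+\dist(x,K_n)$. Let $z=x+iy\in\overline{\cO_n}$, and let $E\in K_n$ be a point nearest to $x$. For real $s$ we have $|s-E|+\eta_n\le|s-x|+y\le2|s-z|$. So \eqref{Julia} gives
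\[
\int_{J_1}\frac{\Re F_n(s)}{|s-z|^2}\,ds\le C .
\]
This integral dominates both $\pi|P_n'(z)|$ and $\pi\Re P_n(z)/y$. Consequently,
\begin{equation}\label{sawtooth}
|F_n'(z)|\le C,\qquad |\Re F_n(z)|\le C\Im z,\qquad z\in\overline{\cO_n}.
\end{equation}
By \eqref{smallDerivative}, \eqref{sawtooth} and Lemma~\ref{lemTwoConstants}, $F_n'\to0$ on $\bbD(J_0)$, so $F_\infty$ is constant. Finally, apply \eqref{sawtooth} at $E_n+iy$, with $E_n\in K_n$ and a fixed small $y>0$. In the limit, $|\Re F_\infty|\le Cy$. Since $y$ is arbitrary, $\Re F_\infty=0$.
\end{proof}

\section{Proof of Theorem~\ref{thmTwoSided}}

\begin{proof}[Proof of Theorem~\ref{thmTwoSided}]
The case $V=0$ is trivial, so let $F=\Delta[V]/D(V)\in\cF$. By Lemma~\ref{lemRepresentation} and Kolmogorov's weak type $(1,1)$ inequality for the Hilbert transform,
\[
|\{E\in I\mid|F(E)|>\lambda\}|\le C/\lambda,\qquad\lambda>0 .
\]
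This gives the upper bound in \eqref{twoSidedLog} outside a set of measure $\epsilon/3$. By \eqref{boundary}, $|t/t_m-1|\le\min(2,|\Delta|)$, so the upper bound in \eqref{twoSided} holds at the same energies.

Apply Lemma~\ref{lemRigidity} with $\epsilon/3$. The choice $D=D(V)$ gives the lower bound in \eqref{twoSided}. Letting $D\to0$ with $F$ fixed and using Fatou's lemma, we get $|\{E\in I\mid|F(E)|<c\}|\le\epsilon/3$, which is the lower bound in \eqref{twoSidedLog}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corSemiclassical}]
Apply Theorem~\ref{thmTwoSided} with $m=1$ to $V(h\,\cdot)$, whose transmission coefficient is $t^h$. We have
\[
D(V(h\,\cdot))=\frac1h\int\frac{h^2\xi^2}{1+h^2\xi^2}|\hat V(\xi)|^2d\xi .
\]
The integral is comparable to $\omega(h)^2$, since both the supremum and the average of $|e^{iy\xi}-1|^2$ over $|y|\le h$ are comparable to $\min(1,h^2\xi^2)$. The last claim follows because $\epsilon$ is arbitrary.
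\end{proof}

\section{Proof of Theorem~\ref{thmIff}}

We return to a potential on $\bbR_+$, with its given decomposition if $m=0$. If $m\ge1$, we subtract a constant from $V$ and $E$ so that $\Lambda=0$, and we set
\[
\bar V(x)=\int_x^{x+1}V,\qquad \nu(x)=\|V-\bar V(x)\|_{L^2(x,x+1)} .
\]
If $m=0$, we set $\bar V=0$ and keep $\nu$ from the introduction. We call a sequence $x_n\to\infty$ \emph{flat} if $\nu(x_n)\to0$.

Let $T(x',x)$ be the transfer matrix of \eqref{system} from $x$ to $x'$, let $\bar k(x)=\sqrt{E-\bar V(x)}$, and let
\begin{gather*}
G(k)=\begin{pmatrix}ik^{1/2}&-ik^{1/2}\\k^{-1/2}&k^{-1/2}\end{pmatrix},\qquad \Theta(s)=\begin{pmatrix}e^{is}&0\\0&e^{-is}\end{pmatrix},\qquad e_1=\begin{pmatrix}1\\0\end{pmatrix},\\
\cW(x)=G(\bar k(x))\,\Theta(\Phi(x)),\qquad Y(x',x)=\cW(x')^{-1}T(x',x)\cW(x).
\end{gather*}

\begin{lemma}\label{lemFlat}
Let $x_n$ be flat, $E>0$, and $k_n=\bar k(x_n)$. Uniformly in $s\in[0,1]$,
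\begin{equation}\label{flat}
\begin{split}
T(x_n+s,x_n)&=G(k_n)\Theta(sk_n)G(k_n)^{-1}+o(1),\\
\Phi(x_n+s)-\Phi(x_n)&=sk_n+o(1).
\end{split}
\end{equation}
For an eigensolution $u$, $\cE(u,x_n)\to0$ if and only if $\cW(x_n)^{-1}\vec u(x_n)\to e_1$.
\end{lemma}

\begin{proof}
On $[x_n,x_n+1]$, the coefficients of \eqref{system} differ by $o(1)$ in $L^1$ from those of the constant potential $\bar V(x_n)$. So the first formula follows from Gronwall's inequality.

The second formula is immediate for $m\le1$. For $m\ge2$, the Arzel\`a--Ascoli theorem gives
\begin{equation}\label{flatSmooth}
\|V-\bar V(x_n)\|_{C^{2m-3}[x_n,x_n+1]}\to0 .
\end{equation}
Hence all monomials in $\varphi_m-k$ tend to zero uniformly on this interval, except for multiples of $k^lV^{(2m-2)}$. Their integrals tend to zero after one integration by parts.

By \eqref{flat}, the eigensolutions $v_n$ with $\vec v_n(x_n)=\cW(x_n)e_1$ obey $\cE(v_n,x_n)\to0$. The norm of $\vec u-\vec v_n$ in $L^2(x_n,x_n+1)$ is comparable to $|\vec u(x_n)-\vec v_n(x_n)|$, which gives the last claim.
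\end{proof}

\begin{lemma}\label{lemTruncation}
Let $x_n$ and $x_n'$ be flat, with $x_n'\ge x_n+1$. There are compactly supported potentials $V_n$ such that $\sup_n[V_n]_m<\infty$, $V_n=V$ on $(x_n+1,x_n')$, $V_n\le0$ if $m\ge1$, and the following hold:
\begin{itemize}
\item[(a)] For every $E>0$, along any subsequence, $Y(x_n',x_n)\to\Id$ if and only if $t[V_n]/t_m[V_n]\to1$.
\item[(b)] If $V^{(m)}\in H^{-1}(\bbR_+)$, then $D(V_n)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Let $\theta_n(x)=\chi(x-x_n)-\chi(x-x_n')$. If $m=0$, set $V_n=(\theta_n\sigma)'+\theta_n\tau$. If $m\ge1$, set $V_n=\theta_nV+(1-\theta_n)L_n$, where
\[
L_n(x)=\begin{cases}\bar V(x_n)\,\chi\big(1+(x-x_n)/n\big),&x<x_n+1,\\ \bar V(x_n')\,\chi\big(1-(x-x_n'-1)/n\big),&x>x_n'.\end{cases}
\]
Thus on each side, $V_n$ becomes constant over a unit interval and then returns to zero over an interval of length $n$.

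(a) Let $\alpha=x_n-n$ and $\beta=x_n'+1+n$. With $T_n$ the transfer matrix of $V_n$, define
\[
Z_n=\Theta\Big(-\int_\alpha^\beta\varphi_m[V_n]\,dx\Big)G(\sqrt E)^{-1}T_n(\beta,\alpha)G(\sqrt E).
\]
Since $T_n$ is real and unimodular, $Z_n=\big(\begin{smallmatrix}\bar A&B\\ \bar B&A\end{smallmatrix}\big)$ with $|A|^2-|B|^2=1$. Applying it to the solution which equals $e^{-i\sqrt Ex}$ near $-\infty$ shows that $A=t_m[V_n]/t[V_n]$. So $Z_n\to\Id$ if and only if $t[V_n]/t_m[V_n]\to1$.

Split $[\alpha,\beta]$ into five intervals at the points $x_n$, $x_n+1$, $x_n'$, $x_n'+1$. At each such point $x$, insert the matrix $G(\bar k)\Theta(\int_\alpha^x\varphi_m[V_n])$ and its inverse, with $\bar k=\bar k(x_n)$ at the first two points and $\bar k=\bar k(x_n')$ at the last two. This writes $Z_n$ as a product of five factors.

The two outer factors are $\Id$ if $m=0$, and $\Id+O(1/n)$ if $m\ge1$. Indeed, on those intervals $\int|\varphi_m-k|=O(1/n)$, and the classical Liouville--Green estimate \cite[Chapter 6]{Olver} bounds the error of \eqref{LG} and of its derivative in terms of $\int|k^{-1/2}(k^{-1/2})''|=O(1/n)$. The factors for the two unit intervals tend to $\Id$, because the proof of \eqref{flat} applies to $V_n$ there. By \eqref{flat} for $V$, the middle factor is conjugate, by a diagonal unitary matrix, to $Y(x_n',x_n)(\Id+o(1))$. This proves (a).

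(b) If $V^{(m)}=f_1'+f_2$ with $f_1,f_2\in L^2$, then $\theta_nV^{(m)}=(\theta_nf_1)'-\theta_n'f_1+\theta_nf_2\to0$ in $H^{-1}$. It remains to check that $V_n^{(m)}-\theta_nV^{(m)}\to0$ in $L^2$. For $m=0$, this difference is $\theta_n'\sigma$. For $m\ge1$, it is $O(n^{-m})$ on the two intervals of length $n$, it equals $\sum_{j<m}\binom mj\theta_n^{(m-j)}(V-L_n)^{(j)}$ on the two unit intervals, and it vanishes elsewhere. In all cases it tends to zero, by flatness and, for $m\ge2$, by \eqref{flatSmooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIff}]
The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate.

\emph{Proof of} (d)$\Rightarrow$(a). We first check that $x_n$ is flat. For $m=0$ this is assumed. For $m\ge1$, take one $E\in S$ and the corresponding $u$. Both $|u|^2-1/k$ and $(|u|^2)'=2\Re(\bar uu')$ tend to zero in $L^1(x_n,x_n+1)$. So on this interval $1/k$, and hence $V=E-k^2$, is within $o(1)$ of a constant in $L^1$. Since $V$ is bounded, $\nu(x_n)\to0$.

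Let $E\in S$. By Lemma~\ref{lemFlat}, $\cW(x_n)^{-1}$ times the matrix with columns $\vec u(x_n)$ and $\overline{\vec u(x_n)}$ tends to $\Id$. Hence $Y(x_{j(n)},x_n)\to\Id$ for every choice of indices $j(n)\ge n$.

Suppose that (a) fails. Since $V^{(m)}$ is in $H^{-1}$ of every bounded interval, it is in $H^{-1}$ of no half-line. So there are $\zeta_n\in C_c^\infty((x_n+1,\infty))$ with $\|\zeta_n\|_{H^1}=1$ and $|\langle V^{(m)},\zeta_n\rangle|\ge1$. Choose $x_n'=x_{j(n)}$ to the right of the support of $\zeta_n$. The potentials of Lemma~\ref{lemTruncation} then obey $D(V_n)\ge1$, while $t[V_n]/t_m[V_n]\to1$ on $S$.

Fix a compact interval $I\subset(0,\infty)$ and $\epsilon>0$. By Theorem~\ref{thmTwoSided}, there is $c>0$ such that each of the sets $\{E\in I\mid|t[V_n]/t_m[V_n]-1|<c\}$ has measure at most $\epsilon$. Every point of $S\cap I$ lies in all but finitely many of them, so $S\cap I$ has outer measure at most $\epsilon$. Thus $S$ is a null set, which is a contradiction.

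\emph{Proof of} (a)$\Rightarrow$(b). Every sequence $x_n\to\infty$ is flat. For $m=0$ this is assumed. For $m=1$ it follows from $V=f_1+\int_0^xf_2+\text{const}$. For $m\ge2$, the translates of $V$ are precompact for locally uniform convergence. Each limit at infinity is bounded on $\bbR$ and has vanishing $m$-th derivative, so it is constant.

By Lemma~\ref{lemTruncation} and the upper bound in \eqref{twoSided}, $Y(x',x)\to\Id$ in measure on compact sets as $x\to\infty$, uniformly in $x'\ge x+1$. Here and below, we use that a sequence converges in measure on compact sets if and only if every subsequence has a further subsequence converging a.e.\ to the same limit. Choose $y_j$ with $y_{j+1}\ge y_j+1$ such that, for all $x'\ge y_j+1$,
\[
|\{E\in[1/j,j]\mid\|Y(x',y_j)-\Id\|>2^{-j}\}|\le2^{-j}.
\]
The matrices $X(x)=\cW(x)^{-1}T(x,0)$ obey $X(x')=Y(x',x)X(x)$ and $|\det X|=1/2$. By the Borel--Cantelli lemma, $X(y_j)$ converges for a.e.\ $E>0$ to an invertible matrix $X_\infty(E)$. Writing $X(x)=Y(x,y_j)X(y_j)$ with the largest $j$ such that $y_j+1\le x$, we see that $X(x)\to X_\infty$ in measure on compact sets.

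Define $u_E$ by $\vec u_E(0)=X_\infty(E)^{-1}e_1$. Then $\cW(x)^{-1}\vec u_E(x)\to e_1$ in measure on compact sets, and Lemma~\ref{lemFlat} gives (b).
\end{proof}

\section{Examples of oscillating potentials}

\begin{proof}[Proof of Example~\ref{example}]
Fix a nonzero $\chi\ge0$ in $C_c^\infty((1,2))$. If $f\in H^{-1}(\bbR_+)$ and the test functions $\zeta_R$ are supported in $(R,2R)$, then $\langle f,\zeta_R\rangle=o(\|\zeta_R\|_{H^1})$ as $R\to\infty$.

(a) As in \cite{LW}, for $x\ge1$ we can write $V=\sigma'+\tau$ with $\sigma=-b^{-1}x^{-c}\cos(x^b)$ and $\tau=O(x^{-c-1})$. So $V$ is $H^{-1}$-decaying, and $V\in H^{-1}(\bbR_+)$ if $c>1/2$. Conversely, let $\zeta_R=\chi(x/R)\,x^{1-b}\sin(x^b)$. Then $\|\zeta_R\|_{H^1}=O(R^{1/2})$, and $\langle V,\zeta_R\rangle$ is of exact order $R^{1-c}$. Hence $V\in H^{-1}(\bbR_+)$ forces $c>1/2$.

(b) All derivatives of $V$ are bounded. With $s=m(1-b)-a$,
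\[
V^{(m)}(x)=b^mx^{-s}\sin(x^b+m\pi/2)+O(x^{-s-b}).
\]
This is in $L^2$ if $s>1/2$. Conversely, let $\zeta_R=\chi(x/R)\sin(x^b+m\pi/2)$. Then $\|\zeta_R\|_{H^1}=O(R^{1/2})$, and $\langle V^{(m)},\zeta_R\rangle$ is of exact order $R^{1-s}$. Hence $V^{(m)}\in H^{-1}(\bbR_+)$ forces $s>1/2$.
\end{proof}

\end{document}
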